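\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}

\title{Donaldson-Thomas Transformation of Braid Varieties and Complex Conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaiotto, Moore, and Neitzke described cluster varieties as fibers of twistor families. Their description predicts that the Donaldson-Thomas transformation is smoothly isotopic to complex conjugation.

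In this paper we prove this prediction for the braid varieties of even dimension in every semisimple group. In odd dimension orientation forbids an isotopy, and we prove that the two maps are homotopic. For elliptic braids we also construct an isotopy on the quotient by the maximal torus. As applications we determine the action of the twist on cohomology, interpret the Kazhdan-Lusztig $R$-polynomials at $-q$ as point counts, and show that the cyclic shift of $n$-gons in $\mathbb{P}^{k-1}$ is isotopic to the identity when $k$ and $n$ are coprime.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Donaldson-Thomas transformation of a cluster variety was defined by Kontsevich and Soibelman \cite{KS} and studied systematically by Goncharov and Shen \cite{GS}. In the work of Gaiotto, Moore, and Neitzke \cite{GMN} it arises from a hyperk\"ahler manifold carrying cluster coordinates $X_\gamma(\zeta)$ that depend on a twistor parameter $\zeta$. The coordinates mutate when $\zeta$ crosses certain rays, and they satisfy $X_\gamma(\zeta)=\overline{X_{-\gamma}(-1/\overline{\zeta})}$. If these coordinates identify the manifold with the cluster variety, then moving $\zeta$ along half of the unit circle gives an isotopy between the Donaldson-Thomas transformation and complex conjugation. Whether such an isotopy exists is a question about the cluster variety alone.

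The main examples in Lie theory are the braid varieties. They include all open Richardson varieties and, up to tori, all double Bruhat cells. Their Donaldson-Thomas transformation is a version of the twist map of Fomin and Zelevinsky \cite{FZ}. This was proved by Weng \cite{W1,W2} for double Bruhat cells, by Shen and Weng \cite{SW} for double Bott-Samelson cells, and by Casals, Gorsky, Gorsky, Le, Shen, and Simental \cite{CGGLSS} in general.

Hyperk\"ahler metrics are provided by wild non-abelian Hodge theory \cite{BB} for braids that come from irregular singularities, but not for general braids. The closest result on the topology of the twist that we know of is due to Yost-Wolff \cite{YW}: for coprime $k$ and $n$, the cyclic shift acts trivially on the torus-equivariant cohomology of the top open positroid variety in $\mathrm{Gr}(k,n)$. Fixed points of cyclic rotations are studied by Mizuno \cite{Miz}.

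\subsection{Main Result} Let $G$ be a connected complex semisimple group, with opposite Borel subgroups $B_\pm$, maximal torus $H=B_+\cap B_-$, and Weyl group $W$. Let $H_c$ be the maximal compact subgroup of $H$. Fix a word $\bi=(i_1,\dots,i_l)$ that has a reduced word of the longest element $w_0$ as a subword. The \textit{braid variety} $X=X_\bi$ consists of the chains of flags
\[
B_+=F_0\xrightarrow{s_{i_1}}F_1\xrightarrow{s_{i_2}}\cdots\xrightarrow{s_{i_l}}F_l=w_0B_+
\]
in $G/B_+$. It is smooth of dimension $d=l-l(w_0)$, it is defined over $\mathbb{Q}$, and $H$ acts on it. We call $\bi$ \textit{elliptic} if
\[
u:=w_0\,s_{i_l}\cdots s_{i_1}
\]
has no non-zero fixed vector in the reflection representation. For $\SL_k$ this means that $u$ is a $k$-cycle, so that the associated link is a knot. The twist $\tw:X\rightarrow X$ is recalled in Definition \ref{twist}.

\begin{thm}\label{main} The following hold for every $G$ and every $\bi$.
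\begin{enumerate}
\item The twist is homotopic to complex conjugation. There is a real-analytic homotopy $T_r$ that commutes with complex conjugation and satisfies $T_r(tx)=t^{-1}T_r(x)$ for $t\in H_c$.
\item The twist is smoothly isotopic to complex conjugation if and only if $d$ is even. Its square is always smoothly isotopic to the identity.
\item If $\bi$ is elliptic, then the twist is isotopic to complex conjugation through diffeomorphisms of the orbifold $X/H$.
\end{enumerate}
\end{thm}

Part (3) applies, for example, to the double quotient $H\backslash G^{v_1,v_2}/H$ of a double Bruhat cell whenever $v_2v_1^{-1}$ has no non-zero fixed vector. We draw three consequences.

\begin{cor}\label{cohomology} The twist acts on $H^*(X;\mathbb{Z})$ as complex conjugation does. It acts on the piece of weight $2p$ of $H^*(X;\mathbb{Q})$ by $(-1)^p$. On $X(\mathbb{R})$ it is homotopic to the identity.
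\end{cor}

Let $R$ be the polynomial with $R(q)=\#X(\mathbb{F}_q)$. For an open Richardson variety it is the Kazhdan-Lusztig $R$-polynomial.

\begin{cor}\label{count} For all but finitely many primes, and for all sufficiently large powers $q$ of such a prime,
\[
\#\left\{x\in X(\overline{\mathbb{F}}_q):\tw(\mathrm{Fr}_q(x))=x\right\}=(-1)^dR(-q).
\]
\end{cor}

For $2\leq k<n$, let $M_{k,n}$ be the space of $n$-periodic sequences of points of $\mathbb{P}^{k-1}$ in which any $k$ consecutive points span, modulo $\mathrm{PGL}_k$. It is the torus quotient of the top open positroid variety.

\begin{cor}\label{shift} If $\gcd(k,n)=1$, then the cyclic shift of $M_{k,n}$ is smoothly isotopic to the identity.
\end{cor}

The proof rests on the matrices
\[
\frac{1}{\sqrt{1+\sigma|z|^2}}\begin{pmatrix} z&-1\\ 1&\sigma\overline{z}\end{pmatrix},\quad\quad \sigma\geq 0.
\]
For $\sigma=0$ they give the usual algebraic coordinates on chains of flags. For $\sigma=1$ they give the unitary coordinates used by Lu \cite{Lu}. Taking inverse transposes produces the twist in the first case and complex conjugation in the second. (A unitary analogue of the twist of flags appears in the work of Bloch and Karp \cite{BK}.)

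The main difficulty is in Part (3), because this interpolation is not $H$-equivariant. We overcome it by imposing a closing condition on a polygon in the symmetric space of $G$. The contraction argument used there is adapted from Kapovich, Leeb, and Millson \cite{KLM}.

Our results concern only the smooth topology predicted by \cite{GMN}. We do not construct hyperk\"ahler metrics, and we leave the question open for arbitrary cluster varieties.

\subsection{Structure of the Paper} Section \ref{pre} collects the preliminaries. Subsections \ref{groups} and \ref{frames} fix notation and introduce a family of coordinates on $X$. Subsection \ref{twistmap} defines the twist, and Subsection \ref{examples} identifies it for double Bruhat cells and polygons.

Section \ref{proof} contains the proofs. Subsections \ref{homotopy} and \ref{isotopy} prove the first two parts of Theorem \ref{main}. Subsection \ref{slices} constructs slices for the torus action, and Subsection \ref{quotient} uses them to prove the third part. Subsection \ref{corollaries} deduces the corollaries.

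\section{Preliminaries}\label{pre}

\subsection{Semisimple Groups and Braid Varieties}\label{groups} Let $U_\pm$ be the unipotent radical of $B_\pm$. Fix a pinning, given by homomorphisms $\varphi_i:\SL_2\rightarrow G$ for the simple roots $\alpha_i$. It determines a complex conjugation $g\mapsto\overline{g}$ and a transposition $g\mapsto g^t$, both commuting with all $\varphi_i$. Put
\[
\theta(g):=(g^t)^{-1},\quad\quad K:=\{g\in G:\theta(g)=\overline{g}\}.
\]
Then $K$ is a maximal compact subgroup and $K\cap B_\pm=H_c$. The elements $\dot{s}_i=\varphi_i\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ define a lift $\dot{w}$ of each $w\in W$. These lifts lie in $K$ and are fixed by $\theta$. Let $\varepsilon$ be the automorphism of $G$ that fixes $H$ and changes the signs of the off-diagonal entries in each $\varphi_i(\SL_2)$.

Write $\mathfrak{g}=\mathfrak{k}\oplus\mathfrak{p}$ for the Cartan decomposition and $\pi$ for the projection onto $\mathfrak{p}$. The Killing form $\ip{\cdot}{\cdot}$ is positive definite on $\mathfrak{p}$. The real span of the coroots is $\fa=\mathfrak{p}\cap\mathfrak{b}_+$. With $A:=\exp\fa$ we have $H=H_c\times A$, and $|h|$ denotes the component of $h$ in $A$.

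We write $gB_+\xrightarrow{w}g'B_+$ if $g^{-1}g'\in B_+wB_+$. If $l(ww')=l(w)+l(w')$, then $F\xrightarrow{ww'}F''$ holds if and only if $F\xrightarrow{w}F'\xrightarrow{w'}F''$ for some flag $F'$, and this flag is unique.

We use two known facts about $X$. It is a smooth affine variety of dimension $d$ \cite{Esc,CGGLSS}. Recording the position of each $F_k$ relative to $F_l$ decomposes it, over $\mathbb{Z}$, into locally closed pieces of the form $\mathbb{G}_m^a\times\mathbb{A}^b$; this is Deodhar's decomposition \cite{Deo}.

\subsection{Frames}\label{frames} For $z\in\mathbb{C}$ and $\sigma\geq0$ define
\[
g_i(z;\sigma):=\varphi_i\left(\frac{1}{\sqrt{1+\sigma|z|^2}}\begin{pmatrix} z&-1\\ 1&\sigma\overline{z}\end{pmatrix}\right).
\]
Applying $\theta$ exchanges the two diagonal entries. The next lemma is a computation with $2\times2$ matrices.

\begin{lem}\label{step} Let $g=g_i(z;\sigma)$.
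\begin{enumerate}
\item Both $g$ and $\theta(g)$ lie in $U_+\dot{s}_iAU_+$. If $\sigma=0$, they lie in $U_+\dot{s}_iU_+$.
\item The map $z\mapsto gB_+$ does not depend on $\sigma$, and it is an isomorphism $\mathbb{C}\rightarrow B_+s_iB_+/B_+$.
\item For $h\in H$ we have $hg=g_i\left(\alpha_i(h)z;\,|\alpha_i(h)|^{-2}\sigma\right)s_i(h)$.
\item We have $\varepsilon(g^t)=g$. If $\sigma=1$, then $g\in K$.
\end{enumerate}
\end{lem}

Fix positive integers $c_1,\dots,c_l$, which we call the \textit{exponents}. They are arbitrary until Subsection \ref{slices}. Let $r\in[0,1]$, and consider a chain of type $\bi$ that starts at $B_+$. By Lemma \ref{step} (2) we can solve recursively for unique numbers $z_1,\dots,z_l$ such that
\begin{equation}\label{frame}
F_k=p_kB_+,\quad\quad p_k:=g_1\cdots g_k,\quad\quad g_k:=g_{i_k}\left(z_k;r^{2c_k}\right).
\end{equation}
We call the $p_k$ the \textit{$r$-frames} of the chain. For each $r$ the $z_k$ are global real-analytic coordinates on the space of such chains, and they depend analytically on $r$. For $r=0$ they are algebraic.

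The chain $x$ lies in $X$ exactly when $p_l\in B_-\dot{w}_0$. In that case we write
\begin{equation}\label{factor}
p_l=n_r(x)\,h_r(x)\,\dot{w}_0,\quad\quad n_r(x)\in U_-,\quad h_r(x)\in H.
\end{equation}
Since the $1$-frames lie in $K$, we have $n_1=1$ and $|h_1|=1$. Define
\[
\mu(x):=\log|h_0(x)|\in\fa,\quad\quad e(x):=h_0(x)\,|h_0(x)|^{-1}\in H_c.
\]
Lemma \ref{step} (3) gives $h_0(tx)=t\,u(t)^{-1}h_0(x)$ for $t\in H$. In particular,
\begin{equation}\label{mu}
\mu(\exp(\eta)x)=\mu(x)+(1-u)\eta\quad\quad\text{for }\eta\in\fa.
\end{equation}
If $\bi$ is elliptic, it follows that $X\cong A\times\mu^{-1}(0)$. Then $X/A$ is a manifold on which $H_c$ acts with finite stabilizers, and the quotient is the orbifold $X/H$.

\begin{lem}\label{compare} Let $x=(q_kB_+)_k\in X$, where $q_0\in U_+$ and $q_{k-1}^{-1}q_k\in U_+\dot{s}_{i_k}AU_+$ for all $k$. Then $q_l\in U_-\,e(x)A\,\dot{w}_0$. If $q_{k-1}^{-1}q_k\in U_+\dot{s}_{i_k}U_+$ for all $k$, then $q_l\in U_-h_0(x)\dot{w}_0$.
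\end{lem}
\begin{proof} Write $q_k=p_kb_k$, where the $p_k$ are the $0$-frames and $b_k\in B_+$. Then $q_{k-1}^{-1}q_k=b_{k-1}^{-1}g_kb_k$. The torus factor of an element of $U_+\dot{s}_iHU_+$ is unique. So by induction $b_k\in AU_+$ in the first case and $b_k\in U_+$ in the second. Now take $k=l$.
\end{proof}

In particular, $h_r(x)=e(x)|h_r(x)|$ for every $r$.

\subsection{The Twist Map}\label{twistmap}

\begin{defn}\label{twist} Let $p_k$ be the $0$-frames of $x\in X$. The \textit{twist} of $x$ is the chain
\[
\tw(x):=\left(n_0(x)^t\,\theta(p_k)B_+\right)_{0\leq k\leq l}.
\]
\end{defn}

We check in Subsections \ref{homotopy} and \ref{isotopy} that this is an automorphism of $X$. Here we compare it with the usual description by flags. Put $g^*:=\dot{w}_0\theta(g)\dot{w}_0^{-1}$ and $w^*:=w_0ww_0$. The automorphism $*$ preserves $B_+$, so it acts on flags.

\begin{prop}\label{rotate} Let $P_k:=p_k\dot{w}_0B_+$, so that $P_0=F_l$. If $(i_{j+1},\dots,i_k)$ is a reduced word of $y$, then $P_k$ is the unique flag with
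\[
F_j\xrightarrow{yw_0}P_k\xrightarrow{(y^*)^{-1}}P_j.
\]
The chain $\tw(x)$ is a translate of $(P_0^*,\dots,P_l^*)$ by an element of $G$.
\end{prop}
\begin{proof} The element $g_i(z;0)$ lies in both $B_+s_iB_+$ and $B_-s_iB_-$, and it equals $\dot{s}_i$ multiplied on the left by an element of the root subgroup of $\alpha_i$. Since the word is reduced, $p_j^{-1}p_k$ lies in $U_+\dot{y}\cap B_-yB_-$. This gives the two relative positions. Their lengths add up to $l(w_0)$ and their product is $w_0$, which gives uniqueness. Finally, $P_k^*=\dot{w}_0\theta(p_k)B_+$.
\end{proof}

Thus $(F_1,\dots,F_l,P_1)$ is the cyclic rotation of the chain $x$. Modulo $H$, the twist consists of $l$ cyclic rotations followed by $*$. By \cite[Section 8]{CGGLSS}, this composition is the Donaldson-Thomas transformation of $X$. For the opposite orientation of the quiver it is the inverse, which makes no difference to our results. For Richardson varieties see also \cite{GL}. Our proofs use only Definition \ref{twist}.

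\subsection{Double Bruhat Cells and Polygons}\label{examples}

\begin{exmp} Following Weng \cite[Subsection 2.2]{W1}, who credits the idea to Shen, a point of $H\backslash G^{v_1,v_2}/H$ is a $G$-orbit of quadruples
\[
B_1\xrightarrow{v_1}B_4\xrightarrow{w_0}B_2\xrightarrow{(v_2^*)^{-1}}B_3
\]
with $B_1$ opposite to $B_3$. So this space is $X_\bi/H$, where $\bi$ is the juxtaposition of reduced words of the three labels. For this word $u=v_2v_1^{-1}$.

By Proposition \ref{rotate}, the flags $P_k$ at the four marked positions are $B_3,B_6,B_4,B_5$. Here $B_5$ and $B_6$ are determined by
\[
B_3\xrightarrow{v_1^*}B_6\xrightarrow{w_0v_1^{-1}}B_1,\quad\quad B_2\xrightarrow{w_0v_2^{-1}}B_5\xrightarrow{v_2}B_4.
\]
Hence the twist is $[B_1,B_2,B_3,B_4]\mapsto[B_3^*,B_4^*,B_5^*,B_6^*]$. This is the map shown in \cite{W1,W2} to be the Donaldson-Thomas transformation.
\end{exmp}

\begin{prop}\label{polygon} Let $G=\SL_k$. Let $\bi$ be a reduced word of $w_0$ followed by $n-k$ copies of $(1,\dots,k-1)$. Then $X_\bi/H\cong M_{k,n}$, and $\tw^2$ shifts the indices by $-k$. The word is elliptic if $\gcd(k,n)=1$.
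\end{prop}
\begin{proof} Put $c:=s_1\cdots s_{k-1}$. Then $u$ is conjugate to $c^{k-n}$, which proves the last claim. Write $E^a$ for the $a$-dimensional member of a flag $E$. Then $E\xrightarrow{c}E'$ holds if and only if $E^{a+1}=E^1\oplus E'^a$ for all $a$.

For a sequence of lines $(v_j)$ in $M_{k,n}$, define flags $E_j$ and $D_j$ by
\[
E_j^a=v_j+\dots+v_{j+a-1},\quad\quad D_j^a=v_j+\dots+v_{j-a+1}.
\]
We obtain a chain
\[
D_k\xrightarrow{w_0}E_{k+1}\xrightarrow{c}\cdots\xrightarrow{c}E_{n+1}=E_1
\]
with opposite ends. Conversely, the two ends of such a chain determine $v_1,\dots,v_k$, and $v_j=E_j^1$ for $k<j\leq n$. The conditions labeled $c$ say that the $k$ lines starting at $k+1,\dots,n$ span and give the flags $E_j$. The condition labeled $w_0$ says that the $k$ lines starting at $2,\dots,k$ span. This proves the first claim.

We have $D_{j-1}\xrightarrow{c^*}D_j$. We also have $E_j\xrightarrow{cw_0}D_j$, because these flags share their line and are opposite modulo it. By Proposition \ref{rotate}, the flags $P$ at the marked positions are therefore $E_1,D_k,\dots,D_n$.

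Up to a linear isomorphism, $*$ takes annihilators. The annihilators of $E_1,D_k,\dots,D_n$ form the chain of the sequence
\[
v'_j:=(v_{j-k+1}+\dots+v_{j-1})^\perp.
\]
Applying this formula twice gives $v''_j=v_{j-k}$.
\end{proof}

\section{Proof of our Main Result}\label{proof}

\subsection{A Formula for the Homotopy}\label{homotopy} Let $p_k$ be the $r$-frames of $x\in X$, and define
\[
T_r(x):=\left(n_r(x)^t\,\theta(p_k)B_+\right)_{0\leq k\leq l}.
\]

\begin{proof}[Proof of Theorem \ref{main} (1)] By Lemma \ref{step} (1), $T_r(x)$ is a chain of type $\bi$. It starts at $B_+$ because $n_r(x)^t\in U_+$. Applying $\theta$ to \eqref{factor} gives
\begin{equation}\label{last}
n_r(x)^t\,\theta(p_l)=h_r(x)^{-1}\dot{w}_0.
\end{equation}
So $T_r(x)\in X$, and it depends real-analytically on $(x,r)$.

By definition $T_0=\tw$. For $r=1$ we have $n_1=1$ and $\theta(p_k)=\overline{p}_k$, so $T_1(x)=\overline{x}$.

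The frames of $\overline{x}$ are the $\overline{p}_k$, so $T_r$ commutes with conjugation. Let $t\in H_c$, or let $t\in H$ if $r=0$. By Lemma \ref{step} (3), the frames of $tx$ lie in $tp_kH$, and $n_r(tx)=t\,n_r(x)t^{-1}$. Hence $T_r(tx)=t^{-1}T_r(x)$.
\end{proof}

Lemma \ref{compare} and Equation \eqref{last} also give
\begin{equation}\label{invert}
e(T_r(x))=e(x)^{-1},\quad\quad h_0(\tw(x))=h_0(x)^{-1}.
\end{equation}

\begin{exmp} For $G=\SL_2$ and $\bi=(1,1)$ we have $X=\mathbb{C}^*$, with coordinate $z=z_1$. Writing $\sigma_k=r^{2c_k}$, one finds
\[
T_r(z)=\overline{z}\;\frac{1+\sigma_1|z|^2}{\sigma_2+|z|^2}.
\]
This joins $1/z$ to $\overline{z}$. The two ends have opposite effects on the orientation, so the maps $T_r$ are not all diffeomorphisms.
\end{exmp}

\subsection{Proof of the Twist being Isotopic to Conjugation}\label{isotopy} We correct $T_r$ by the torus action. Define
\[
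C_r(x):=h_r(x)\,T_r(x),\quad\quad S_r(x):=|h_r(x)|\,T_r(x).
\]

\begin{prop}\label{diffeo} For every $r$, the maps $C_r$ and $S_r$ are diffeomorphisms of $X$. We have $C_r=\Phi\circ S_r$, where $\Phi(y):=e(y)^{-1}y$.
\end{prop}
\begin{proof} From \eqref{factor} we get $h_r(x)n_r(x)^t=\dot{w}_0p_l^t$. So the $k$th flag of $C_r(x)$ is
\begin{equation}\label{backward}
\dot{w}_0\,g_l^t\,g_{l-1}^t\cdots g_{k+1}^tB_+.
\end{equation}
By Lemma \ref{step} (2) and (4), this formula makes $z_l,\dots,z_1$ global coordinates on the space of chains of type $\bi$ that end at $w_0B_+$. Such a chain starts at $B_+$ if and only if $\dot{w}_0p_l^t\in B_+$, that is, if and only if $p_l\in B_-\dot{w}_0$.

Thus \eqref{frame} and \eqref{backward} identify $X$ with the same submanifold of $\mathbb{C}^l$. The map $C_r$ is the transition between these two identifications, so it is a diffeomorphism.

The function $e$ is $A$-invariant, so $e(S_r(x))=e(x)^{-1}$ by \eqref{invert}. This gives $C_r=\Phi\circ S_r$. Finally $e(\Phi(y))=u(e(y))$, so $\Phi$ has the smooth inverse $y\mapsto u^{-1}(e(y))\,y$.
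\end{proof}

For a linear map $L:\fa\rightarrow\fa$, define $m_L(y):=\exp(L\mu(y))\,y$.

\begin{lem}\label{dilate} Let $L$ commute with $u$, and put $N:=1+(1-u)L$. If $\det N\neq0$, then $m_L$ is a diffeomorphism. If $\det N>0$, then $m_L$ is isotopic to the identity.
\end{lem}
\begin{proof} By \eqref{mu} we have $\mu\circ m_L=N\mu$ for any linear map $L$. So if $N$ is invertible, then $m_L$ has the inverse $m_{-LN^{-1}}$.

Write $\fa=\fa'\oplus\fa''$, where $\fa'$ and $\fa''$ are the kernel and the image of $1-u$. Both are preserved by $L$, and $N$ is the identity on $\fa'$. If $\det N>0$, choose a smooth path $N_t$ from $N|_{\fa''}$ to the identity in $\mathrm{GL}(\fa'')$. Let $L_t$ be $(1-t)L$ on $\fa'$ and $(1-u)^{-1}(N_t-1)$ on $\fa''$. Then $m_{L_t}$ is the required isotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)] The family $S_r$ is an isotopy, and $S_1$ is complex conjugation. By \eqref{invert} we have $S_0=m_{-1}\circ\tw$. For $L=-1$ we get $N=u$, whose determinant is $(-1)^d$. So $\tw$ is a regular map and a diffeomorphism, hence an automorphism.

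If $d$ is even, then $m_{-1}$ is isotopic to the identity, and so $\tw$ is isotopic to conjugation. If $d$ is odd, there is no isotopy: $\tw$ preserves the orientation and conjugation reverses it.

Since $\tw(ay)=a^{-1}\tw(y)$ for $a\in A$ and $\mu\circ\tw=-\mu$, the twist commutes with $m_{-1}$. Therefore $S_r^2$ is an isotopy from $m_{-1}^2\circ\tw^2$ to the identity. Now $m_{-1}^2=m_{-1-u}$, and for this map $N=u^2$ has determinant $1$. So $\tw^2$ is isotopic to the identity.
\end{proof}

\subsection{Slices for the Torus Action}\label{slices} For $0<r<1$ the map $S_r$ need not send $A$-orbits to $A$-orbits. We will find a slice for the action of $A$ whose image under $S_r$ is again a slice. Here the choice of exponents matters.

\begin{defn} The exponents are \textit{admissible} for $\bi$ if there are $\xi_1,\dots,\xi_l\in\fa$ such that $\alpha_{i_k}(\xi_k)=c_k$ for all $k$, and such that
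\[
\lambda_k:=\xi_{k+1}-s_{i_k}\xi_k
\]
is strictly dominant for $1\leq k<l$.
\end{defn}

\begin{lem}\label{admissible} The exponents $c_k=5^k$ are admissible. If $(c_1,\dots,c_l)$ is admissible for $\bi$, then $(c_l,\dots,c_1)$ is admissible for the reversed word $\bi^\circ$.
\end{lem}
\begin{proof} For the first claim take $\xi_k=5^k\rho^\vee$, where $\alpha_i(\rho^\vee)=1$ for all $i$. Then $\lambda_k=5^k(4\rho^\vee+\alpha_{i_k}^\vee)$, which is strictly dominant because Cartan integers are at least $-3$. For the second claim attach $-s_{i_k}\xi_k$ to the letter $i_k$. This gives the same $\lambda_k$ in reverse order.
\end{proof}

Since $|h_1|=1$, the function
\[
f_r(x):=\frac{\log|h_r(x)|}{1-r}
\]
extends real-analytically to $X\times[0,1]$. It is $H_c$-invariant by Lemma \ref{step} (3), and $f_0=\mu$.

\begin{prop}\label{slice} Suppose that $\bi$ is elliptic and the exponents are admissible. Then for all $r\in[0,1]$ and $x\in X$, the map $\eta\mapsto f_r(\exp(\eta)x)$ has exactly one zero in $\fa$, and its differential there is invertible.
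\end{prop}

For $r=0$ this follows from \eqref{mu}. For $r>0$ we first rewrite the frames. Put
\[
\tau:=-\log r,\quad\quad \lambda_0:=\xi_1,\quad\quad\lambda_l:=-s_{i_l}\xi_l,\quad\quad a_k:=\exp(\tau\lambda_k).
\]
By Lemma \ref{step} (3) and (4), we have $g_k=\exp(\tau\xi_k)\,\kappa_k\exp(-\tau s_{i_k}\xi_k)$ with $\kappa_k\in K$. Hence the elements
\begin{equation}\label{q}
q_0:=a_0,\quad\quad q_k:=q_{k-1}\kappa_ka_k
\end{equation}
satisfy $q_kB_+=F_k$ and $q_l=p_l$. Geometrically, the points $q_kK$ are the vertices of a polygonal path in $G/K$. For $1\leq k<l$, its $k$th side points towards the flag $F_k$.

This description makes sense on the compact space $Z\supset X$ of all sequences of flags $(F_0,\dots,F_l)$ with $F_0=B_+$ and $F_l=w_0B_+$. Indeed, $K$ is transitive on flags, so we can choose $\kappa_k\in K$ recursively with $q_{k-1}\kappa_kB_+=F_k$. Then \eqref{q} determines $q_k$ up to right multiplication by $H_c$. Define $\phi_\tau\in\fa$ by
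\[
q_l\in U_-\exp(\phi_\tau)H_c\,\dot{w}_0.
\]
This function is real-analytic on $Z\times\mathbb{R}$ and vanishes at $\tau=0$. So $\psi_\tau:=\phi_\tau/\tau$ is real-analytic as well. On $X$ it is a positive constant multiple of $f_r$.

\begin{lem}\label{monotone} Let $\tau\geq0$, $x\in X$, and $0\neq\eta\in\fa$. Then $\frac{d}{dt}\ip{\psi_\tau(\exp(t\eta)x)}{\eta}>0$ for all $t$.
\end{lem}
\begin{proof} It suffices to treat $t=0$. Let $q_k(t)$ and $\kappa_k(t)$ be the elements attached to $\exp(t\eta)x$. We can write
\[
q_k(t)=\exp(t\eta)\,q_k\,b_k(t)^{-1},\quad\quad b_k(t)\in B_+,\quad b_k(0)=1.
\]
Put $\eta_k:=b_k'(0)\in\mathfrak{b}_+$, so that $\eta_0=\eta$. Let $\eta_{k,\alpha}$ be its component in the root space of $\alpha>0$, and let $\eta_{k,0}$ be its component in $\fa$.

From \eqref{q} we get $a_kb_k(t)^{-1}a_k^{-1}=\kappa_k^{-1}b_{k-1}(t)^{-1}\kappa_k(t)$. Differentiating and projecting to $\mathfrak{p}$ gives
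\begin{equation}\label{transport}
\pi(\Ad(a_k)\eta_k)=\Ad(\kappa_k^{-1})\,\pi(\eta_{k-1}).
\end{equation}
The subspaces $\fa$ and $\pi(\mathfrak{g}_\alpha)$, for $\alpha>0$, are mutually orthogonal. Taking norms, we obtain
\[
\|\pi\eta_{k-1}\|^2=\|\eta_{k,0}\|^2+\sum_{\alpha>0}e^{2\tau\alpha(\lambda_k)}\|\pi\eta_{k,\alpha}\|^2.
\]
For $k=l$ this shows that $\|\eta_{l,0}\|\leq\|\pi\eta_{l-1}\|$. For $k<l$ we use $e^s\geq1+s$ and add up the resulting inequalities. Together they give
\[
\|\eta\|^2-\|\eta_{l,0}\|^2\geq2\tau Q,\quad\quad Q:=\sum_{k=1}^{l-1}\sum_{\alpha>0}\alpha(\lambda_k)\|\pi\eta_{k,\alpha}\|^2.
\]

By the formula for $q_l(t)$, the derivative of $\phi_\tau$ is $\eta-w_0\eta_{l,0}$. Its product with $\eta$ is at least $\frac12(\|\eta\|^2-\|\eta_{l,0}\|^2)$. Hence the derivative of $\ip{\psi_\tau}{\eta}$ is at least $Q$ when $\tau>0$. By continuity the same holds when $\tau=0$.

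Each $\alpha(\lambda_k)$ occurring in $Q$ is positive. Suppose that $Q=0$. Then for $k<l$ the element $\eta_k$ lies in the Lie algebra of $H$. By induction, \eqref{transport} gives $\Ad(q_k^{-1})\eta=\pi\eta_k\in\fa$ for these $k$. So $\exp(t\eta)$ fixes every flag of $x$. By \eqref{mu} this forces $u\eta=\eta$, which contradicts ellipticity.
\end{proof}

\begin{lem}\label{fixed} If $y\in Z$ is fixed by $\exp(\mathbb{R}\eta)$, then $\ip{\psi_\tau(y)}{\eta}$ does not depend on $\tau$.
\end{lem}
\begin{proof} Put $\eta^{(k)}:=\Ad(q_k^{-1})\eta$. We claim that it lies in $\fa$ and equals $\Ad(\kappa_1\cdots\kappa_k)^{-1}\eta$. This is clear for $k=0$. If it holds for $k-1$, then $\Ad(\kappa_k^{-1})\eta^{(k-1)}$ lies in $\mathfrak{p}$. It also lies in $\mathfrak{b}_+$, because $\exp(\mathbb{R}\eta)$ fixes $F_k$. So it lies in $\fa$ and is fixed by $a_k$, which proves the claim.

It follows that $\eta^{(k)}$ is the Cartan component of $\Ad(g^{-1})\eta$ for any $g$ with $gB_+=F_k$. In particular it does not depend on $\tau$.

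Let $Y_k:=\Ad(\kappa_1\cdots\kappa_k)\lambda_k\in\mathfrak{p}$. Each $Y_k$ commutes with $\eta$, and
\[
q_l=\gamma\,\kappa_1\cdots\kappa_l,\quad\quad \gamma:=\exp(\tau Y_0)\cdots\exp(\tau Y_l).
\]
Thus $\gamma$ lies in the Levi subgroup $G_\eta$ that centralizes $\eta$, and $\gamma\in U_-\exp(\phi_\tau)K$. This Iwasawa decomposition of $\gamma$ in $G$ is also its Iwasawa decomposition in $G_\eta$.

There is a homomorphism $G_\eta\rightarrow\mathbb{R}$ with differential $\mathrm{Re}\ip{\cdot}{\eta}$, namely a real combination of logarithms of absolute values of characters. It vanishes on $G_\eta\cap U_-$ and on $G_\eta\cap K$. Evaluating it on $\gamma$ gives
\[
\ip{\phi_\tau(y)}{\eta}=\tau\sum_{k=0}^l\ip{Y_k}{\eta}=\tau\sum_{k=0}^l\ip{\lambda_k}{\eta^{(k)}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{slice}] For $r>0$, Lemma \ref{monotone} shows that the map is injective and has an invertible differential everywhere. It remains to find a zero.

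The case $r=0$ and the implicit function theorem give a zero on the orbit of $x$ for some small $r_0=e^{-\tau_0}>0$. Replace $x$ by this zero. By Lemma \ref{monotone} and the compactness of the unit sphere, there is a $\delta>0$ such that
\[
\ip{\psi_{\tau_0}(\exp(t\eta)x)}{\eta}\geq\delta\quad\quad\text{whenever $\|\eta\|=1$ and $t\geq1$.}
\]

Now fix any $\tau\geq0$. We claim that, for $t$ large, $\ip{\psi_\tau(\exp(t\eta)x)}{\eta}>0$ for all unit vectors $\eta$. Otherwise the inequality fails along sequences $t_j\rightarrow\infty$ and $\eta_j\rightarrow\eta$, and we may assume that $\exp(t_j\eta_j)x$ converges to some $y\in Z$.

Embed $Z$ equivariantly in the projective space of a representation of $H$. If $y$ has non-zero coordinates of weights $\nu$ and $\nu'$, then $t_j(\nu-\nu')(\eta_j)$ converges, so $\nu(\eta)=\nu'(\eta)$. Hence $\exp(\mathbb{R}\eta)$ fixes $y$. But in the limit
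\[
\ip{\psi_\tau(y)}{\eta}\leq0<\delta\leq\ip{\psi_{\tau_0}(y)}{\eta},
\]
which contradicts Lemma \ref{fixed}.

So the vector field $\eta\mapsto\psi_\tau(\exp(\eta)x)$ points outward along a large sphere in $\fa$. By Brouwer's theorem it has a zero.
\end{proof}

\subsection{Isotopy on the Torus Quotient}\label{quotient}

\begin{proof}[Proof of Theorem \ref{main} (3)] Take $c_k=5^k$ and put $\Sigma_r:=f_r^{-1}(0)$. By Proposition \ref{slice} and the implicit function theorem, the projection $\Sigma_r\rightarrow X/A$ is a diffeomorphism, and its inverse depends analytically on $r\in[0,1]$.

We show that $S_r(\Sigma_r)\rightarrow X/A$ is a diffeomorphism too. For $y=(F_k)_k\in X_\bi$ put
\[
y^\circ:=\left(\varepsilon(\dot{w}_0^{-1}F_{l-j})\right)_{0\leq j\leq l}.
\]
This defines an isomorphism $X_\bi\rightarrow X_{\bi^\circ}$ which intertwines the actions of $H$ up to $w_0$. The word $\bi^\circ$ is elliptic, since its Weyl group element is conjugate to $u^{-1}$. Give it the reversed exponents, which are admissible by Lemma \ref{admissible}. Let $f_r^\circ$ be the corresponding function.

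By \eqref{backward} and Lemma \ref{step} (4), the $r$-frames of $C_r(x)^\circ$ are the products $g_lg_{l-1}\cdots g_{k+1}$. The last of them is
\[
\varepsilon(p_l^t)=\varepsilon\left(\dot{w}_0^{-1}h_r(x)\,n_r(x)^t\right).
\]
Hence $f_r^\circ(C_r(x)^\circ)=w_0f_r(x)$ for $r<1$, and by continuity also for $r=1$. Since $C_r$ is bijective, we get
\[
C_r(\Sigma_r)=\{y\in X:f_r^\circ(y^\circ)=0\}.
\]
This set is $H_c$-invariant, so it is preserved by $\Phi^{\pm1}$ and therefore equals $S_r(\Sigma_r)$. By Proposition \ref{slice} for $\bi^\circ$, it projects diffeomorphically onto $X/A$.

We obtain a real-analytic family of diffeomorphisms
\[
\Theta_r:X/A\;\cong\;\Sigma_r\xrightarrow{\;S_r\;}S_r(\Sigma_r)\;\cong\;X/A.
\]
The maps $S_0$ and $S_1$ send $A$-orbits to $A$-orbits, and they induce the twist and complex conjugation on $X/A$. So these two maps are $\Theta_0$ and $\Theta_1$. Finally $\Theta_r(ty)=t^{-1}\Theta_r(y)$ for $t\in H_c$, so the isotopy descends to $X/H$.
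\end{proof}

\subsection{Proof of the Corollaries}\label{corollaries}

\begin{proof}[Proof of Corollary \ref{cohomology}] The first claim follows from Theorem \ref{main} (1). So does the last, because $T_r$ commutes with conjugation and hence preserves $X(\mathbb{R})$.

The compactly supported cohomology of $\mathbb{G}_m^a\times\mathbb{A}^b$ has only even weights, and conjugation acts on the piece of weight $2p$ by $(-1)^p$. Conjugation is an involution, so it acts semisimply. By the exact sequences of Deodhar's decomposition, the same statement therefore holds for $H_c^*(X;\mathbb{Q})$. Conjugation multiplies the fundamental class by $(-1)^d$, so Poincar\'e duality gives the statement for $H^*(X;\mathbb{Q})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}] The twist preserves the orientation. So by Corollary \ref{cohomology} and Poincar\'e duality, it acts on $H_c^*(X;\mathbb{Q})$ as $(-1)^d$ times conjugation.

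Fix a prime $\ell$. On $H_c^*(X_{\overline{\mathbb{Q}}};\mathbb{Q}_\ell)$, conjugation is the action of an element $c$ of the Galois group of $\mathbb{Q}$. Write $R(q)=\sum_jR_jq^j$. By Deodhar's decomposition, the alternating sum of these Galois representations has the class $\sum_jR_j[\mathbb{Q}_\ell(-j)]$. On $\mathbb{Q}_\ell(-j)$ the element $c$ acts by $(-1)^j$ and the geometric Frobenius acts by $q^j$.

For all but finitely many primes, $\tw$ reduces to an automorphism and cohomology commutes with reduction. For such a prime, the alternating trace of $\tw\circ\mathrm{Fr}_q$ on $H_c^*(X_{\overline{\mathbb{F}}_q};\mathbb{Q}_\ell)$ is therefore $(-1)^dR(-q)$.

Fujiwara's theorem \cite{Fuj} says that an automorphism of a variety over a finite field, composed with a sufficiently high power of Frobenius, has as many fixed points as its alternating trace on compactly supported cohomology. This gives the formula.
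\end{proof}

\begin{proof}[Proof of Corollary \ref{shift}] By Proposition \ref{polygon}, we have $M_{k,n}=X_\bi/H$ for an elliptic word, so all stabilizers in $\mathrm{PGL}_k$ are finite. The stabilizer of a set of lines in $\mathrm{GL}_k$ is the group of units of an algebra, so it is connected. Hence the stabilizers in $\mathrm{PGL}_k$ are trivial, and $M_{k,n}$ is a manifold.

The family $\Theta_r^2$ is an isotopy from the shift by $-k$ to the identity. The shift by $n$ is the identity and $\gcd(k,n)=1$, so the shift by $1$ is a power of the shift by $-k$.
\end{proof}

\end{document}
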